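\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\widehat{\mathscr H}}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\re}{Re}

\title[Coalescence for Grassmannians via Newton's Identities]{Coalescence in the Quantum Cohomology of Grassmannians via Newton's Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

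\begin{document}

\begin{abstract}
G.~Cotti proved that Dubrovin canonical coordinates coalesce on the small quantum cohomology of $\G(k,n)$ exactly when both $k$ and $n-k$ are at least the least prime factor of $n$. From this he derived two reformulations of the Riemann Hypothesis. His proof uses theorems of Mann, of Lam and Leung, and of Sivek on vanishing sums of roots of unity. We replace all three by a few lines of Galois conjugation and Newton's identities. We also shorten the analytic part, by showing that the Dirichlet series of non-coalescing Grassmannians equals $\log\zeta(s-1)$ plus a holomorphic function on the whole half-plane in Cotti's theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Notations}

For $0<k<n$, the variety of $k$-planes in $\C^n$ is written $\G(k,n)$. The letter $p$ always stands for a prime. Furthermore:
\begin{itemize}
\item $P_1(n)$ is the least prime factor of $n\geq2$, and $\mu_n\subset\C^*$ is the group of $n$-th roots of unity;
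\item $\pi(x)$ counts the primes $p\leq x$, and $\li(x):=\int_0^x dt/\log t$ (principal value);
\item $\zeta(s)$ is the Riemann zeta function, and $\Theta$ is the supremum of the real parts of its zeros;
\item (RH) is the assertion that all its non-trivial zeros have real part $\frac12$;
\item for $\re s>1$ and $y>0$,
\[
\zeta(s,y):=\prod_{p\leq y}(1-p^{-s})^{-1},\qquad \zeta_P(s):=\sum_p p^{-s},\qquad \zeta_{P,y}(s):=\sum_{p\leq y}p^{-s};
\]
\item $\int_{(\kappa)}$ means $\lim_{T\to\infty}\int_{\kappa-iT}^{\kappa+iT}$;
\item $f=\Omega_\pm(g)$ means $\limsup f/g>0$ and $\liminf f/g<0$ as $x\to\infty$.
\end{itemize}

\section{Introduction and Results}

This paper gives a short proof of the theorem of G.~Cotti \cite{Cot} that links the quantum cohomology of Grassmannians with the prime numbers.

On the small quantum cohomology of $\G(k,n)$, the Dubrovin canonical coordinates are the eigenvalues of quantum multiplication by the first Chern class. The Grassmannian is called \emph{coalescing} if this operator has a multiple eigenvalue. Cotti's theorem settles two problems:
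\begin{enumerate}
\item[(i)] to list the coalescing Grassmannians;
\item[(ii)] to count the remaining ones.
\end{enumerate}
For the second problem, put
\[
\ell_n:=\card\{0<k<n\colon \G(k,n)\text{ is not coalescing}\},\qquad L(s):=\sum_{n\geq2}\frac{\ell_n}{n^s},
\]
\[
\overline\sigma:=\limsup_{N\to\infty}\frac{1}{\log N}\log\sum_{\substack{n\leq N\\ n\text{ composite}}}\ell_n,
\]
and, for real $x\geq2$,
\begin{align*}
\HH(x)&:=\card\{2\leq n\leq x\colon \ell_n>2\sqrt x\},\\
\HH_0(x)&:=\card\{2\leq n\leq x\colon \G(k,n)\text{ is defined and not coalescing for }1\leq k\leq[\sqrt x]+1\}.
\end{align*}

\medskip
\noindent\textbf{Theorem} (Cotti; proved below as Theorems \ref{thm:I}, \ref{thm:II}, \ref{thm:IIIa}, \ref{thm:IIIb} and Corollaries \ref{cor:RH}, \ref{cor:rare}).

\medskip
\noindent\textbf{PART I.} \emph{$\G(k,n)$ is coalescing precisely when $P_1(n)\leq k\leq n-P_1(n)$. For prime $n$ this never happens.}

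\medskip
\noindent\textbf{PART II.} \emph{For $\re s>2$ the series $L(s)$ converges absolutely, and}
\begin{equation}\label{eq:series}
L(s)=\sum_p\frac{p-1}{p^s}\left(\frac{2\zeta(s)}{\zeta(s,p-1)}-1\right).
\end{equation}
\emph{One has $\overline\sigma=\frac32$. The function $L$ continues analytically to the universal cover of}
\begin{equation}\label{eq:domain}
\{\re s>\overline\sigma\}\setminus\left\{1+\frac{\rho}{m}\colon \rho\text{ a zero or the pole of }\zeta,\ m\geq1\text{ squarefree}\right\},
\end{equation}
\emph{with a logarithmic singularity at each puncture. The statement \textup{(RH)} holds if and only if $L'$ continues meromorphically to $\re s>\frac32$ with no pole other than a simple one at $s=2$. Moreover,}
\begin{gather}
L(s)=\log\frac1{s-2}+O(1)\qquad(s\to2,\ \re s>2),\label{eq:at2}\\
\sum_{2\leq n\leq x}\ell_n\sim\frac{x^2}{2\log x}\qquad(x\to\infty).\label{eq:rare}
\end{gather}

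\medskip
\noindent\textbf{PART III.} (a) \emph{Let $\kappa>1$, let $x\geq2$ be a non-integer, and put $u:=\sqrt x+1$, $v:=2\sqrt x+1$. Then}
\begin{equation}\label{eq:int1}
\HH(x)=\frac1{2\pi i}\int_{(\kappa)}\left[\frac{\zeta(s)}{\zeta(s,u)}-1-\zeta_{P,v}(s)+\zeta_{P,u}(s)\right]\frac{x^s}{s}\,ds
\end{equation}
\emph{and, unless $x\in(2,3)\cup(4,5)$,}
\begin{equation}\label{eq:int2}
\HH(x)=\frac1{2\pi i}\int_{(\kappa)}\left[\left(\frac{\zeta(s)}{\zeta(s,u)}-1\right)x^s+\zeta_P(s)(u^s-v^s)\right]\frac{ds}{s}.
\end{equation}
(b) \emph{Both $\HH(x)$ and $\HH_0(x)$ equal $\li(x)+O(x^\Theta\log x)$. For either function, the error term $O(x^{1/2}\log x)$ is equivalent to \textup{(RH)}, and it is optimal up to a factor $(\log x)^2$.}

\medskip
This statement departs from that of \cite{Cot} (we always refer to the arXiv version) in three places. The first is a sharpening, and the other two are necessary corrections.
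\begin{itemize}
\item In \cite{Cot} the number $\overline\sigma$ is only confined to $[1,\frac32]$.
\item In \cite{Cot} one symbol is used for both $\HH$ (Definition 5.1 there) and $\HH_0$ (the Introduction there). The proofs there concern $\HH$, and (a) is false for $\HH_0$; see Remark \ref{rem:two}.
\item The two intervals excluded from \eqref{eq:int2} are not excluded in \cite{Cot}. On them the right-hand side equals $-1$.
\end{itemize}

The difficulty of the theorem lies in showing that there is no coalescence for $k<P_1(n)$. This was asserted without proof by Galkin, Golyshev and Iritani \cite[Remark 6.2.9]{GGI}. The only earlier proof for general $n$ that we know is \cite[\S4]{Cot}. It handles squarefree $n$ by a group-ring theorem of Lam and Leung \cite{LL}. For general $n$ it takes a minimal counterexample and applies Mann's theorem \cite{Man} twice, first to show that the relation is irreducible and then to reduce to squarefree order. For the opposite implication it quotes Sivek's theorem \cite{Siv}. The case of prime $n$ also appears in Castronovo's work on mirror symmetry \cite{Cas}, and \cite{Cot25} extends the criterion to Grassmann bundles by reduction to the fibre.

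Our proof uses no structure theory of vanishing sums and treats all $n$ at once. The eigenvalues are proportional to the sums of the $k$-element subsets of $\mu_n$. If $k<P_1(n)$, the first $k$ power sums of such a subset are Galois conjugates of its sum, and these power sums determine the subset. Thus Part I needs only the quantum Pieri rule for the divisor class, the irreducibility of cyclotomic polynomials, and Newton's identities.

Each of the two steps is classical, and our contribution is their application to this problem. Conjugating a relation among roots of unity is a standard device. Recovering a set from its power sums underlies the decoding of BCH codes \cite{Pet}. Lentner and Nett \cite[Lemma 3.2]{LN} combine Newton's identities with the Galois action for a different purpose.

In Parts II and III we keep from \cite{Cot} the separation of primes from composites, the derivation of \eqref{eq:series}, and the use of Perron's formula and of the classical estimates for $\pi(x)$. The saving here comes from the equality $\overline\sigma=\frac32$. It lets us read every assertion about singularities off the single formula \eqref{eq:log}, with no M\"obius inversion.

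\subsection{Plan of the paper}
Section \ref{sec:qh} computes the canonical coordinates from the Pieri rule. Section \ref{sec:coal} proves Parts I and II, and Section \ref{sec:dist} proves Part III.

\section{Quantum Cohomology and the Satake Principle}\label{sec:qh}

The space $H^\bullet(\G(k,n);\C)$ has a basis of Schubert classes $\sigma_\lambda$, indexed by the partitions $n-k\geq\lambda_1\geq\dots\geq\lambda_k\geq0$. The first Chern class is $c_1=n\sigma_1$. We write $*_q$ for the quantum product at the point $t\sigma_1$ of the small quantum locus, where $q=e^t\neq0$. Our only geometric input is the following rule.

\begin{theorem}[Quantum Pieri rule; A.~Bertram \cite{Ber}, see also \cite{Buc}]\label{thm:pieri}
The product $\sigma_1*_q\sigma_\lambda$ is the sum of the classes obtained by adding one box to $\lambda$ within the $k\times(n-k)$ rectangle, plus the term $q\,\sigma_{(\lambda_2-1,\dots,\lambda_k-1,0)}$ when $\lambda_1=n-k$ and $\lambda_k\geq1$.
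\end{theorem}

The resulting spectrum is well known, and so is its description by exterior powers, called the quantum Satake principle (see \cite{GG}, \cite{GGI}, \cite[\S3]{Cot}). We verify directly the case that we need.

\begin{prop}\label{prop:spec}
Let $r^n=(-1)^{k-1}q$. The eigenvalues of $c_1*_q$, listed with multiplicity, are the numbers $nr\sum_{a\in A}a$, where $A$ runs over the $k$-element subsets of $\mu_n$.
\end{prop}

\begin{proof}
Let $V:=\C[z]/(z^n-r^n)$. Identify the cohomology with $\bigwedge^kV$ by the bijection of bases
\[
\sigma_\lambda\longmapsto z^{\lambda_1+k-1}\wedge z^{\lambda_2+k-2}\wedge\dots\wedge z^{\lambda_k}.
\]
We claim that $\sigma_1*_q$ becomes the operator
\[
D(f_1\wedge\dots\wedge f_k):=\sum_{i=1}^k f_1\wedge\dots\wedge zf_i\wedge\dots\wedge f_k.
\]
Raising the $i$-th exponent adds a box to row $i$, and gives zero if the result is not a partition. An exponent reaches $n$ only when $i=1$ and $\lambda_1=n-k$. In that case $z^n=(-1)^{k-1}q$, and moving this factor to the last place gives $q\,z^{\lambda_2+k-2}\wedge\dots\wedge z^{\lambda_k}\wedge1$. This is zero if $\lambda_k=0$, and is the last term in Theorem \ref{thm:pieri} otherwise. The claim follows.

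Multiplication by $z$ on $V$ has the $n$ distinct eigenvalues $ra$, $a\in\mu_n$. If $w_a$ are corresponding eigenvectors, the products $\bigwedge_{a\in A}w_a$ form an eigenbasis of $D$, with eigenvalues $r\sum_{a\in A}a$.
\end{proof}

So, for every $q$, \emph{$\G(k,n)$ is coalescing if and only if two different $k$-element subsets of $\mu_n$ have the same sum.}

\section{Occurrence and Frequency of Coalescence}\label{sec:coal}

\subsection{Equal sums of roots of unity}

\begin{lemma}\label{lem:key}
If $k<P_1(n)$, a $k$-element subset $A\subseteq\mu_n$ is determined by its sum.
\end{lemma}

\begin{proof}
Put $s_j:=\sum_{a\in A}a^j$. Each $j\in\{1,\dots,k\}$ is prime to $n$, so $\mathbb Q(\mu_n)$ has an automorphism $\tau_j$ with $\tau_j(a)=a^j$ for all $a\in\mu_n$. Hence $s_1$ determines $s_j=\tau_j(s_1)$ for $1\leq j\leq k$. Newton's identities
\[
e_0=1,\qquad je_j=\sum_{i=1}^j(-1)^{i-1}e_{j-i}\,s_i\quad(1\leq j\leq k)
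\]
then determine the elementary symmetric functions $e_j$ of $A$. These determine $\prod_{a\in A}(z-a)$, and so $A$.
\end{proof}

\subsection{The criterion for coalescence}

\begin{theorem}\label{thm:I}
$\G(k,n)$ is coalescing precisely when $P_1(n)\leq k\leq n-P_1(n)$.
\end{theorem}

\begin{proof}
Let $p:=P_1(n)$. If $k<p$, Lemma \ref{lem:key} excludes coalescence. It does so also if $n-k<p$, because subsets with equal sums have complements with equal sums.

Let $p\leq k\leq n-p$. Then $n\geq2p$, so $\mu_p$ has two distinct cosets $A,B$ in $\mu_n$. Both have sum $0$. Since $0\leq k-p\leq n-2p$, we can choose a set $C$ of $k-p$ elements of $\mu_n\setminus(A\cup B)$. The different $k$-element sets $A\cup C$ and $B\cup C$ have the same sum.
\end{proof}

This proves Part I. The last construction is that of \cite[Lemma 4.2]{Cot}, applied to a regular $p$-gon.

\subsection{The Dirichlet series, and rareness of non-coalescence}

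A composite $n$ satisfies $n\geq P_1(n)^2\geq2P_1(n)$. Therefore Theorem \ref{thm:I} gives
\begin{equation}\label{eq:ell}
\ell_p=p-1,\qquad \ell_n=2(P_1(n)-1)<2\sqrt n\quad\text{for composite }n.
\end{equation}
From now on we use the Prime Number Theorem, $\pi(x)\sim x/\log x$.

\begin{theorem}\label{thm:II}
The series $L(s)$ converges absolutely for $\re s>2$. There it satisfies \eqref{eq:series} and
\begin{equation}\label{eq:log}
L(s)=\log\zeta(s-1)+h(s),\qquad\text{with $h$ holomorphic on }\re s>\tfrac32.
\end{equation}
Moreover $\overline\sigma=\frac32$, the function $L$ continues to the universal cover of \eqref{eq:domain} with a logarithmic singularity at each puncture, and \eqref{eq:at2} holds.
\end{theorem}

\begin{proof}
Absolute convergence follows from $\ell_n<n$. By the Euler product,
\[
\sum_{P_1(n)=p}n^{-s}=p^{-s}\,\frac{\zeta(s)}{\zeta(s,p-1)}.
\]
Every $n$ in this sum has $\ell_n=2(p-1)$, except $n=p$, which has $\ell_p=p-1$. This gives \eqref{eq:series}.

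Next, compare $L(s)$ with $\log\zeta(s-1)=\sum_p\sum_{m\geq1}p^{-m(s-1)}/m$. By \eqref{eq:ell} the terms with $m=1$ cancel, and the difference is
\[
h(s)=\sum_{n\text{ composite}}\frac{\ell_n}{n^s}-\sum_p\frac1{p^s}-\sum_p\sum_{m\geq2}\frac1{m\,p^{m(s-1)}}.
\]
For $\re s\geq\sigma>\frac32$ these three series are dominated by constant multiples of $\sum n^{1/2-\sigma}$, $\sum n^{-\sigma}$ and $\sum n^{2-2\sigma}$. This proves \eqref{eq:log}.

The sum of $\ell_n$ over composite $n\leq N$ is at most $2N^{3/2}$. On the other hand, for large $N$ the interval $(\frac12\sqrt N,\sqrt N]$ contains $\gg\sqrt N/\log N$ primes. Their pairwise products give $\gg N/(\log N)^2$ composite numbers $n\leq N$, each with $\ell_n>\sqrt N-2$. So the sum is $\gg N^{3/2}/(\log N)^2$, and $\overline\sigma=\frac32$.\footnote{Estimates of this kind for least prime factors are not new. Compare the sum of $P_1(n)/n$ over composite $n$ considered by Erd\H os and Graham \cite{EG}.}

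Every zero or pole $\rho$ of $\zeta$ has $\re\rho\leq1$, so $\re(1+\rho/m)>\frac32$ forces $m=1$. The punctures in \eqref{eq:domain} are thus exactly the zeros and the pole of $\zeta(s-1)$ in $\re s>\frac32$. Away from them $\zeta(s-1)$ is holomorphic and non-zero, so \eqref{eq:log} continues $L$ to the universal cover. Near a puncture $s_0$, each branch is $\nu\log(s-s_0)$ plus a holomorphic function, where $\nu\neq0$ is the order of $\zeta(s-1)$ at $s_0$. For $s_0=2$ we have $\nu=-1$, which gives \eqref{eq:at2}.
\end{proof}

\begin{cor}\label{cor:RH}
\textup{(RH)} holds if and only if $L'$ continues meromorphically to $\re s>\frac32$ with no pole other than a simple one at $s=2$.
\end{cor}

\begin{proof}
By \eqref{eq:log}, $L'(s)=(\zeta'/\zeta)(s-1)+h'(s)$ is meromorphic on this half-plane. Its poles are simple, and they are $s=2$ and the points $1+\rho$ with $\zeta(\rho)=0$ and $\re\rho>\frac12$. The non-trivial zeros are symmetric under $\rho\mapsto1-\rho$, so the absence of such $\rho$ is (RH).
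\end{proof}

\begin{cor}\label{cor:rare}
Formula \eqref{eq:rare} holds. Hence the proportion of non-coalescing Grassmannians among those with $n\leq x$ tends to $0$.
\end{cor}

\begin{proof}
By \eqref{eq:ell}, partial summation and the Prime Number Theorem,
\[
\sum_{2\leq n\leq x}\ell_n=\sum_{p\leq x}p+O(x^{3/2})=x\pi(x)-\int_2^x\pi(t)\,dt+O(x^{3/2})\sim\frac{x^2}{2\log x}.
\]
The total number of Grassmannians with $n\leq x$ is asymptotic to $x^2/2$.
\end{proof}

\section{Distribution Functions and the Riemann Hypothesis}\label{sec:dist}

Recall that $u=\sqrt x+1$ and $v=2\sqrt x+1$. If $n\leq x$ is composite, then $\ell_n<2\sqrt x$, and $\G(k,n)$ is coalescing for $k=P_1(n)\leq\sqrt x$. So neither $\HH$ nor $\HH_0$ counts a composite number. For a prime $p$, all of $\G(1,p),\dots,\G(p-1,p)$ are non-coalescing. Therefore
\begin{equation}\label{eq:primes}
\HH(x)=\card\{p\colon v<p\leq x\},\qquad \HH_0(x)=\card\{p\colon u<p\leq x\}.
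\end{equation}
This turns Part III into a statement about $\pi(x)$. We use the same classical results as \cite{Cot}.
\begin{itemize}
\item \emph{Perron's formula} \cite[Theorem 5.1]{MV}. Let $f(s)=\sum a_nn^{-s}$ converge absolutely for $\re s>1$, and let $\kappa>1$ and $y>0$. If $y$ is not an integer, or if $a_y=0$, then
\[
\frac1{2\pi i}\int_{(\kappa)}f(s)\frac{y^s}{s}\,ds=\sum_{n\leq y}a_n.
\]
\item \emph{The error term in the Prime Number Theorem} (\cite[Chapters IV, V]{Ing}, \cite[Chapters 13, 15]{MV}). One has $\Theta\geq\frac12$ and $\pi(x)-\li(x)=O(x^\Theta\log x)$. The bound $O(x^{1/2}\log x)$ is equivalent to (RH). By Littlewood's theorem,
\begin{equation}\label{eq:little}
\pi(x)-\li(x)=\Omega_\pm\!\left(\frac{\sqrt x\,\log\log\log x}{\log x}\right).
\end{equation}
\end{itemize}

\begin{theorem}\label{thm:IIIa}
Let $\kappa>1$ and let $x\geq2$ be a non-integer. Then \eqref{eq:int1} holds. The right-hand side of \eqref{eq:int2} equals $-1$ for $x\in(2,3)\cup(4,5)$, and equals $\HH(x)$ otherwise.
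\end{theorem}

\begin{proof}
We have
\[
\frac{\zeta(s)}{\zeta(s,u)}-1=\sum_{n\geq2,\ P_1(n)>u}n^{-s},
\]
and the indices $n\leq x$ in this sum are the primes in $(u,x]$. Subtracting $\zeta_{P,v}-\zeta_{P,u}$ deletes the primes in $(u,v]$. Perron's formula and \eqref{eq:primes} now give \eqref{eq:int1}.

Since $\sqrt x$ is not an integer, $u$ is not an integer and $v>2$ is not an odd integer. So neither is prime, and Perron's formula applies to each of the three terms in \eqref{eq:int2}. The first term gives $\pi(x)-\pi(u)$, because either $u\leq x$ or $2<x<u<3$. The total is
\[
\bigl(\pi(x)-\pi(u)\bigr)+\pi(u)-\pi(v)=\HH(x)-\card\{p\colon x<p\leq v\}.
\]
The inequality $x<v$ forces $x<3+2\sqrt2$ and $v<6$. So $(x,v]$ can contain only the prime $3$, which happens for $2<x<3$, or the prime $5$, which happens for $4<x<5$. In both cases $\HH(x)=0$.
\end{proof}

\begin{theorem}\label{thm:IIIb}
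Let $H$ be $\HH$ or $\HH_0$. Then $H(x)=\li(x)+O(x^\Theta\log x)$, and the estimate $H(x)=\li(x)+O(x^{1/2}\log x)$ is equivalent to \textup{(RH)}. Moreover, \eqref{eq:little} holds with $H$ in place of $\pi$, so the last estimate is optimal up to a factor $(\log x)^2$.
\end{theorem}

\begin{proof}
By \eqref{eq:primes},
\[
0\leq\pi(x)-H(x)\leq\pi(v)=O(\sqrt x/\log x).
\]
This is of smaller order than each of $x^\Theta\log x$, $x^{1/2}\log x$ and $\sqrt x\,\log\log\log x/\log x$. So the three assertions are equivalent to the corresponding ones for $\pi(x)$ recalled above.
\end{proof}

\begin{remark}\label{rem:two}
By \eqref{eq:primes}, $\HH(10.5)=0$ while $\HH_0(10.5)=2$. Thus the integral representations do not hold for $\HH_0$. One could also read the definition in the Introduction of \cite{Cot} as imposing no condition for $k\geq n$. The function is then $\pi(x)$ itself, for which (b) again holds and (a) again fails.
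\end{remark}

\end{document}
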